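\documentclass[11pt,a4paper]{article}
\usepackage{amscd}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\m{\mathbb}
\def\OO{\mathcal O}
\def\A{\mathcal A}

\begin{document}
\title{Canonical triple covers from fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rito's theorem that a triple cover of a bidouble plane can have
canonical map of degree $12$. The cover is a free quotient of a fibre product of two
del Pezzo surfaces, and its invariants are read off from a direct sum of line bundles on $\m P^2$.
We also prove that the canonical map of Rito's surface with $\chi=13$ and $K^2=9\chi$ has
degree $3$, as he conjectured.
\end{abstract}

\section{Introduction}

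Suppose that the canonical map of a smooth minimal surface of general type $S$ is generically
finite, of degree $d$, onto a surface $\Sigma$. Beauville found that there are two possible behaviours.

\begin{theorem}[\cite{Be}]
Either $p_g(\Sigma)=0$ and $d\leq 36$, or $p_g(\Sigma)=p_g(S)$ and $d\leq 9$.
\end{theorem}

Examples of both kinds are surveyed in \cite{MP}. For the first kind, Rito \cite{Ri} constructed
a regular surface with $d=K^2=12$ whose canonical map is a triple cover followed by a bidouble
cover of $\m P^2$. He starts from the bidouble plane branched over two tricuspidal quartics.
The triple cover exists by a $3$-divisibility result of Tan \cite{Ta}, which Rito reproves from the
kernel of an $8\times 8$ intersection matrix. Its invariants are computed on a blow-up of a
resolution, and the equality $p_g=3$ is reduced to a statement on tricanonical curves
through twelve cusps, which is left to computer algebra.

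Other surfaces with $d=12$ were obtained by Nguyen Bin \cite{Bi}, as $\m Z_2^3$-covers of the del Pezzo
surface of degree $6$, and by Fallucca \cite{Fa}, as quotients of products of curves. The above
factorization is not part of their results. An example of degree $12$ is also attributed to \cite{Ta} in
\cite{Fa}; we know Tan's paper only through such citations.

The main purpose of this note is to reprove Rito's theorem, for every transverse pair of tricuspidal quartics
(Theorem \ref{thm12}). We write the triple cover down directly, using two copies of the map which
multiplies three binary linear forms. No divisibility result, resolution of singularities or
computer is needed: the only calculation is a count of monomials on $(\m P^1)^3$.
The building block is classical. It is the Galois closure of the triple plane branched over
Zariski's tricuspidal quartic (see \cite{Za} and \cite[\S 10]{Mi}). The splitting type (\ref{eq2})
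which we obtain is the one that Du and Gao \cite{DG} found for abelian canonical covers of the plane.

The paper \cite{Ri} contains a second surface, an unramified cover of a fake projective plane, with
$\chi=13$ and $K^2=9\chi$. With the help of GAP, Rito shows that it is regular and that either $d=3$ and $\Sigma$
is of general type, or $d=9$ and $\Sigma$ is rational. He conjectures that $d=3$.
We take the same fake projective plane from the classification and prove regularity and $d=3$ with no
further machine computation (Theorem \ref{thm13}). The closest work here is that of Borisov, Buch and
Fatighenti \cite{BBF}. They found by computer a model in $\m P^{11}$ of the surface called $Y$ in the proof of
Theorem \ref{thm13}, and this model already points to $d=3$.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective, and $\equiv$ stands for linear equivalence.
The invariants $p_g$, $q$, $\chi$ of a singular surface are those of a resolution.
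A cusp of a surface is a point of type $A_2$. A tricuspidal quartic is a plane quartic whose
singularities are three ordinary cusps. We put $\zeta:=e^{2\pi i/3}$.

\section{Basics on direct images}

Let $\pi:D\to X$ be a finite morphism and $\sigma$ an automorphism of $D$ of order $3$ with
$\pi\sigma=\pi$. Then
$$\pi_*\OO_D=\A_0\oplus\A_1\oplus\A_2,$$
where $\sigma$ acts on the {\it eigensheaf} $\A_i$ by $\zeta^i$. The sheaf $\A_0$ is the direct image of
$\OO_{D/\sigma}$, and the decomposition commutes with restriction to subvarieties of $X$.

Let $(D',\sigma')$ be a second such cover of $X$, with eigensheaves $\A_i'$. The structure sheaf of
$D\times_XD'$ has direct image $\bigoplus_{i,j}\A_i\otimes\A_j'$. Taking invariants, we get for the
diagonal quotient $f:S:=(D\times_XD')/(\sigma,\sigma')\to X$ the formula
\begin{equation}\label{eq1}
f_*\OO_S=(\A_0\otimes\A_0')\oplus(\A_1\otimes\A_2')\oplus(\A_2\otimes\A_1').
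\end{equation}

We shall use Horrocks' criterion \cite[Ch.~I, Thm 2.3.1]{OSS}: a vector bundle $\mathcal E$ on $\m P^n$
such that $H^i(\mathcal E(k))=0$ for $0<i<n$ and all $k\in\m Z$ is a direct sum of line bundles.

\section{The surface with $d=12$}

\begin{lemma}\label{block}
Let $W\to\m P^2$ be the double cover branched over a tricuspidal quartic. Then $W=D/\sigma$, where
$D$ is a smooth surface and $\sigma$ is an automorphism of order $3$ whose fixed points are the
points over the three cusps. The eigensheaves of $D\to\m P^2$ are
$$\A_0\cong\OO\oplus\OO(-2),\qquad \A_1\cong\A_2\cong\OO(-1)^{\oplus 2}.$$
\end{lemma}

\begin{proof}
View $\m P^3$ as the space of binary cubics and consider
$$\rho:(\m P^1)^3\longrightarrow\m P^3,\qquad
\big((a_i:b_i)\big)_{i=1,2,3}\longmapsto\prod_{i=1}^3(a_iu+b_iv).$$
This map is finite and flat of degree $6$, it is invariant under the cyclic permutation $\sigma$ of the
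factors, and $\rho^*\OO(1)=\OO(1,1,1)$.

By the K\"unneth formula $\OO(k,k,k)$ has no $H^1$ and no $H^2$, so the eigensheaves of $\rho$ are
sums of line bundles. The number $h^0(\OO(k,k,k))$ is $0$ for $k<0$, and it is $1$, $8=4+4$ and
$27=10+4\cdot 4+1$ for $k=0,1,2$. Hence
$$\rho_*\OO=\OO\oplus\OO(-1)^{\oplus 4}\oplus\OO(-2),$$
and the summand $\OO$ lies in $\A_0$. On the eight monomials of tridegree $(1,1,1)$, the permutation
$\sigma$ has two fixed points and two orbits of length $3$. Thus $h^0(\A_1(1))=h^0(\A_2(1))=2$, and each of
$\A_1,\A_2$ contains two copies of $\OO(-1)$. All three eigensheaves have rank $2$, so they are
as stated, on $\m P^3$ and therefore on any plane.

Take the plane of cubics in which $u^3$ and $v^3$ have the same coefficient. Its preimage is the del Pezzo
surface
$$D:\quad a_1a_2a_3=b_1b_2b_3.$$
It is smooth, since in the standard affine charts it reads $t_1t_2t_3=1$ or $t_it_j=t_k$.
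The fixed points of $\sigma$ on $D$ are the three points $(t,t,t)$ with $t^3=1$. There the tangent
plane is $dt_1+dt_2+dt_3=0$, on which $\sigma$ has eigenvalues $\zeta,\zeta^2$. So the singularities of
$D/\sigma$ are three cusps. Since $\A_0=\OO\oplus\OO(-2)$, the surface $D/\sigma$ is a double plane branched
over a quartic, which is consequently tricuspidal. This gives every $W$, because all
tricuspidal quartics are projectively equivalent (they are the duals of the nodal cubics).
\end{proof}

Fix two tricuspidal quartics $Q_1,Q_2$ which meet transversally in $16$ points, for instance one such
curve and a general projective translate of it. Let $W_i$ be the double plane branched over $Q_i$.
The bidouble plane $V:=W_1\times_{\m P^2}W_2$ is smooth except for $12$ cusps, two over each cusp of $Q_1+Q_2$.
By the Hurwitz formula, $K_V$ is the pullback of $\OO(-3+2+2)=\OO(1)$.

\begin{theorem}[Rito]\label{thm12}
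There is a Galois triple cover $S\to V$, branched exactly over the $12$ cusps, such that $S$ is a smooth
minimal surface of general type with $p_g=3$, $q=0$ and $K^2=12$. The canonical map of $S$ is the
composition $f:S\to V\to\m P^2$, of degree $12$.
\end{theorem}

\begin{proof}
Write $W_i=D_i/\sigma_i$ as in Lemma \ref{block}, and put
$$T:=D_1\times_{\m P^2}D_2,\qquad S:=T/(\sigma_1,\sigma_2).$$
The group $\langle\sigma_1\rangle\times\langle\sigma_2\rangle$ acts on $T$ with quotient $V$.
A cusp of one quartic does not lie on the other. So at a point of $T$ over a cusp of $Q_i$,
the stabilizer is $\langle\sigma_i\rangle$ and the projection $T\to D_i$ is \'etale. At any other point the
stabilizer is trivial, and $T$ is \'etale over the smooth part of $V$. Hence $T$ is smooth and
$(\sigma_1,\sigma_2)$ acts freely. It follows that $S$ is smooth and that $S\to V$ is a Galois triple cover
branched exactly over the cusps. As this cover is \'etale outside a finite set, $K_S=f^*\OO(1)$.
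In particular $K_S$ is ample and $K_S^2=12$.

By (\ref{eq1}) and Lemma \ref{block},
\begin{equation}\label{eq2}
f_*\OO_S=\OO\oplus\OO(-2)^{\oplus 10}\oplus\OO(-4).
\end{equation}
Taking $h^0$, $h^1$ and $h^2$, we see that $S$ is connected, $q(S)=0$ and $p_g(S)=3$.
Therefore the net $f^*|\OO(1)|$ is the whole canonical system.
\end{proof}

\section{The surface with $\chi=13$}

A fake projective plane is a smooth surface of general type with the Betti numbers of $\m P^2$.
It has $p_g=q=0$, $K^2=9$ and ample canonical class. The next lemma replaces the computation of a first
homology group in \cite{Ri}. We claim no novelty for its statement; compare \cite[\S 4]{NY}.

\begin{lemma}\label{regular}
A connected unramified abelian cover $S$ of a fake projective plane $F$ is regular.
\end{lemma}

\begin{proof}
Otherwise the Galois group has a common eigenvector $\alpha\neq 0$ in $H^0(\Omega_S^1)$.
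The eigenvalues are roots of unity, so the closed real form $i\alpha\wedge\bar\alpha$ descends to a
form $\eta$ on $F$. If $\kappa$ is a K\"ahler form, then $\int_F\eta\wedge\kappa>0$. Since $b_2(F)=1$, the class of
$\eta$ is a non-zero multiple of that of $\kappa$. This contradicts $\eta\wedge\eta=0$.
\end{proof}

\begin{proposition}\label{birational}
Let $Y$ be the canonical model of a surface of general type with $p_g=12$, $q=0$ and $K^2=39$.
If $\Gamma=\m Z_{13}$ acts freely on $Y$, then the canonical map $\psi$ of $Y$ is birational onto its image.
\end{proposition}

\begin{proof}
Resolve the singularities of $Y$ and the indeterminacy of $\psi$ by a $\Gamma$-equivariant morphism
$\mu:\widetilde Y\to Y$. Write $K:=\mu^*K_Y\equiv M+E$, where the moving part $|M|$ has no base
points and $E$ is the fixed part. The action on $\widetilde Y$ is free, so invariant divisors are pullbacks
from $\widetilde Y/\Gamma$. Since $\Gamma$ is cyclic, every linear system preserved by $\Gamma$ has an invariant member.
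Hence {\it the intersection number of two such systems is divisible by $13$}.

Let $\Sigma\subset\m P^{11}$ be the image of $\psi$. If $\Sigma$ is a curve, then $q=0$ gives $M\equiv 11C$,
where $|C|$ is a pencil preserved by $\Gamma$. As $K_Y$ is ample we have $KC>0$, and so
$39\geq KM\geq 11\cdot 13$, which is absurd.

Thus $\Sigma$ is a non-degenerate surface in $\m P^{11}$, and $\deg\Sigma\geq 10$. Assume that
$e:=\deg\psi>1$. The number $e\deg\Sigma=M^2\leq 39$ is divisible by $13$, hence
$$e\in\{2,3\},\qquad \deg\Sigma=13.$$
Let $H$ be the pullback of a general hyperplane to a resolution $\widetilde\Sigma$ of $\Sigma$. It is a smooth
irreducible curve, and $\OO_H(H)$ has degree $13$ and at least $11$ independent sections.
By Clifford's theorem this bundle is non-special, so $h^0(K_{\widetilde\Sigma}|_H)=0$ by adjunction. As $H$ is general,
$p_g(\Sigma)=0$. Also $q(\Sigma)\leq q(Y)=0$, so $\chi(\Sigma)=1$.

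We claim that there is a finite $\Gamma$-equivariant morphism of degree $e$ from $Y$ onto a normal surface $N$
birational to $\Sigma$.
\begin{itemize}
\item If $e=2$, the involution $\iota$ defined by $\psi$ is biregular, because $Y$ is a canonical model.
It commutes with $\Gamma$, because $\psi$ is equivariant. Take $N:=Y/\iota$.
\item If $e=3$, then $KE+ME=K^2-M^2=0$. Both $K$ and $M$ are nef, so $KE=ME=0$ and $E^2=0$.
The index theorem gives $E=0$. Thus $\psi$ is a morphism, and it is finite since $K_Y$ is ample.
Take for $N$ the normalization of $\Sigma$.
\end{itemize}

Since $N$ is normal, a fibre of $Y\to N$ has at most $3$ points, so it cannot contain an orbit of $\Gamma$.
Therefore $\Gamma$ acts freely on $N$, and hence on its minimal resolution. Then $13$ divides
$\chi(\Sigma)=1$, a contradiction.
\end{proof}

We now take from the literature the same starting point as \cite[\S 4]{Ri}. The classification of
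Prasad--Yeung \cite{PY} and Cartwright--Steger \cite{CS}, which is computer-assisted, provides a fake projective
plane $F$ and an automorphism $j$ of order $3$ for which $Z:=F/j$ has fundamental group $\m Z_{13}$.
By Keum \cite{Ke}, $j$ has exactly three fixed points, and their images are cusps of $Z$.

\begin{theorem}\label{thm13}
There is a smooth minimal surface of general type $S$ with $q=0$, $\chi=13$ and $K^2=9\chi$ whose canonical map has
degree $3$ onto a surface of general type.
\end{theorem}

\begin{proof}
The quotient $Z$ has $p_g=q=0$. Since $K_Z$ pulls back to $K_F$, it is ample and $K_Z^2=3$.
So the universal cover $Y$ of $Z$ is a canonical model with $\chi=13$ and $K^2=39$, on which $\m Z_{13}$ acts
freely. Define $S$ as the fibre product
$$
\begin{CD}
S@>3:1>>Y\\
@V13:1VV @VV13:1V\\
F@>3:1>>Z
\end{CD}
$$
It is an unramified $\m Z_{13}$-cover of $F$, connected because $3$ and $13$ are coprime. Hence $S$ is smooth,
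$K_S$ is ample, $\chi(S)=13$ and $K_S^2=117$. Lemma \ref{regular} gives $q(S)=0$, and then
$q(Y)=0$ too. Thus $p_g(S)=p_g(Y)=12$, and the canonical map of $S$ is the triple cover $S\to Y$ followed by the
canonical map of $Y$. The latter is birational onto its image by Proposition \ref{birational}.
\end{proof}

\end{document}
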